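# A short proof that doubling subsets of $\ell_q$, $q>2$, admit no dimension reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $q>2$ we write down, by one formula, a doubling subset of $\ell_q$ that has no bi-Lipschitz embedding into Hilbert space, and hence none into any $\mathbb R^d$. The whole proof, including the doubling property, takes about a page. It uses a geometric series and the quadrilateral inequality. The same argument gives the known quantitative bounds for uniformly convex and non-positively curved targets.

## 1. Introduction

A metric space is *$K$-doubling* if each ball can be covered by $K$ balls of half the radius. A map $f$ has *distortion at most $D$* if there is $\lambda>0$ such that $\lambda d(x,y)\le d(f(x),f(y))\le D\lambda d(x,y)$ for all $x,y$.

**Theorem 1.** *For every $q\in(2,\infty)$ there is a doubling subset of $\ell_q$ that admits no bi-Lipschitz embedding into $\mathbb R^d$ for any $d$.*

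### Known proofs

Theorem 1 is due independently to Lafforgue and Naor [LN] and to Bartal, Gottlieb and Neiman [BGN]. I know of four proofs.

* **Lafforgue and Naor** embed snowflakes of the Heisenberg group into $L_q$ by integral estimates, and then apply non-embeddability theorems for that group. They obtain $2^{16}$-doubling $n$-point sets that need distortion $\Omega((\log n)^{1/p-1/q})$ in $p$-uniformly convex spaces, $2\le p<q$. Their method also handles the target $L_1$.

* **Bartal, Gottlieb and Neiman** recursively build a Laakso configuration of thickness $\varepsilon$ in $\ell_q$. They prove that it is doubling by an inductive case analysis of adjacent segments. A potential function then has a gain and a loss at each level, and $\varepsilon$ is tuned to the supposed distortion and dimension so that the gain wins.

* **Baudier, Święcicki and Swift** [BSS] use the same configurations and quote their doubling property, with constant $2^{32}$. They replace the potential by a self-improvement argument, which also covers uniformly convex and rounded ball targets. The thickness still depends on the distortion.

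* **OpenAI** [O] recently proved that the conclusion of Theorem 1 holds in every infinite-dimensional Banach space, including $\ell_2$. This solves the Lang–Plaut problem [LP]. The proof uses the Rademacher and Lebesgue differentiation theorems, two energy estimates and a packing argument. The passage to $\ell_q$ uses compactness and Dvoretzky's theorem.

All four obtain the subset of $\ell_q$ by gluing together infinitely many finite examples.

### What is new

For $j\ge1$ and $t\in\mathbb R$ let
$$\phi_j(t)=\max\{0,\ \operatorname{dist}(t,4^{1-j}\mathbb Z)-4^{-j}\}.$$
This function is $1$-Lipschitz. Its graph has a tent of height $4^{-j}$ over the middle half of each interval of the grid $4^{1-j}\mathbb Z$, and it is zero elsewhere.

Fix $1\le q<\infty$ and weights $a_1\ge a_2\ge\dots\ge0$ with $\sum_j a_j^q\le1$. Let $e_0,e_1,\dots$ be the unit vectors of $\ell_q$. For finite sets $A\subset\{1,2,\dots\}$ define
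$$\gamma_A(t)=t\,e_0+\sum_{j\in A}a_j\phi_j(t)\,e_j,\qquad X=\{\gamma_A(t):\ A\text{ finite},\ 0\le t\le1\}.$$
Put $T_k=4^{-k}\mathbb Z\cap[0,1]$ and
$$X_k=\{\gamma_A(t):\ A\subset\{1,\dots,k\},\ t\in T_k\}.$$

For $p\ge1$ and $\kappa>0$, say that a metric space *satisfies $Q(p,\kappa)$* if
$$d(x,y)^p+\kappa^p\,d(u,v)^p\le(2R)^p$$
whenever $d(x,u)$, $d(u,y)$, $d(y,v)$ and $d(v,x)$ are all at most $R$. Hilbert spaces satisfy $Q(2,1)$, by the identity
$$\|x-y\|^2+\|u-v\|^2+\|x+y-u-v\|^2=\|x-u\|^2+\|u-y\|^2+\|y-v\|^2+\|v-x\|^2 .$$

**Theorem 2.**

**(a)** *Every subset of $X$ is $2^9$-doubling.*

**(b)** *If $X_k$ embeds with distortion at most $D$ into a space satisfying $Q(p,\kappa)$, then*
$$D\ge\frac\kappa8\Big(\sum_{j=1}^k a_j^p\Big)^{1/p}.$$

**Theorem 2 implies Theorem 1.** Let $q>2$ and take $a_j=c/\sqrt j$, with $c>0$ so small that $\sum a_j^q\le1$. By (a), $X$ is doubling. Since $\sum a_j^2=\infty$, (b) shows that $X$ has no bi-Lipschitz embedding into any Hilbert space. ∎

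Two ingredients are borrowed. Opening thin Laakso branches in a fresh coordinate at each scale is the idea of [BGN]. The proof of (b) is the classical argument that separated branches force the stretch to increase [La, LP].

The new point is to make every coordinate a fixed function of one parameter $t$, which is switched on or off. This removes three steps from the proofs in [BGN, BSS].

1. The case analysis for doubling is replaced by one inequality between the tents, (1) below.
2. Stretch is measured against $t$ rather than against the lengths of edges. So there is no loss term, and nothing has to be tuned to $D$.
3. One set works for all distortions and dimensions, so nothing has to be glued.

Section 2 proves Theorem 2 and so completes the proof of Theorem 1. Section 3 recovers the quantitative results of [BSS, Section 2]. Section 4 is a complement on the target $L_1$. I do not reprove the result of [O] for $q\le2$, or the results on non-doubling spaces in [BSS, Section 3].

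## 2. Proof of Theorem 2

Each curve $\gamma_A:\mathbb R\to\ell_q$ is $2$-Lipschitz, because the $\phi_j$ are $1$-Lipschitz and $\sum a_j^q\le1$.

### (a) Doubling

We first show that
$$i<j\ \text{ and }\ \phi_i(t)>0\quad\Longrightarrow\quad\phi_j(t)\le\tfrac12\phi_i(t).\tag{1}$$
The number $\phi_i(t)$ is the distance from $t$ to the nearer foot of its tent. That foot lies in $4^{-i}\mathbb Z\subset4^{1-j}\mathbb Z$. Hence $\delta=\operatorname{dist}(t,4^{1-j}\mathbb Z)$ is at most $\phi_i(t)$. Also $\delta\le2\cdot4^{-j}$, so $\delta-4^{-j}\le\delta/2$. This proves (1).

Let $B$ be a ball of radius $r$ in a subset of $X$, and fix a representation $\gamma_A(t)$ of each of its points. It suffices to split $B$ into $2^9$ classes of diameter at most $r/2$.

The parameters $t$ of the points of $B$ are covered by $16$ intervals of length $r/8$. Fix one of these intervals, with midpoint $\tau$, and consider the points $\gamma_A(t)\in B$ with $t$ in it. Each is within $r/8$ of $\gamma_A(\tau)$.

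Put $w_j=a_j\phi_j(\tau)$. By (1) and the monotonicity of $(a_j)$, each nonzero $w_j$ is at most half of the preceding nonzero one. Therefore
$$J=\{j:\ r/8<w_j\le4r\}$$
has at most $5$ elements. Sort our points into at most $2^5$ classes according to $A\cap J$.

Suppose that $\gamma_A(t)$ and $\gamma_{A'}(t')$ are in the same class, and let $j\in A\triangle A'$. Then
$$w_j\le\|\gamma_A(\tau)-\gamma_{A'}(\tau)\|_q\le2r+\tfrac r4 .$$
Since $j\notin J$, it follows that $w_j\le r/8$. Summing a geometric series gives
$$\|\gamma_A(t)-\gamma_{A'}(t')\|_q\le\frac r8+\sum_{j\in A\triangle A'}w_j+\frac r8\le\frac r8+\frac r4+\frac r8=\frac r2 .$$
There are at most $16\cdot2^5=2^9$ classes in all. ∎

### (b) Distortion

The condition $Q(p,\kappa)$ is unchanged by rescaling the metric. So we may assume that the embedding $f$ satisfies
$$\|z-z'\|_q\le d(f(z),f(z'))\le D\|z-z'\|_q .$$
Write $g_A=f\circ\gamma_A$. For $0\le j\le k$, let $S_j$ be the largest value of
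$$\frac{d(g_A(t),g_A(t'))}{|t-t'|}$$
over all $A\subset\{1,\dots,k\}$ and all consecutive points $t,t'$ of $T_j$. Then $S_j\le2D$.

Fix $1\le j\le k$ and put $h=4^{-j}$. Take any $A\subset\{1,\dots,k\}$ and any consecutive points $t,\ t+4h$ of $T_{j-1}$. Let $A'=A\triangle\{j\}$. The function $\phi_j$ vanishes at $t$ and $t+4h$, so we may set
$$x=g_A(t)=g_{A'}(t),\qquad y=g_A(t+4h)=g_{A'}(t+4h).$$
Since $\phi_j(t+2h)=h$, the points
$$u=g_A(t+2h),\qquad v=g_{A'}(t+2h)$$
satisfy $d(u,v)\ge a_jh$. Each of $u,v$ is two steps of $T_j$ away from each of $x,y$. So $Q(p,\kappa)$ applies with $R=2hS_j$, and gives
$$d(x,y)^p+(\kappa a_jh)^p\le(4hS_j)^p .$$
Divide by $(4h)^p$ and maximize over $A$ and $t$:
$$S_{j-1}^p+(\kappa a_j/4)^p\le S_j^p .$$
Summing over $j$ gives $(\kappa/4)^p\sum_{j\le k}a_j^p\le S_k^p\le(2D)^p$. ∎

## 3. The quantitative statements

### Spaces satisfying $Q(p,\kappa)$

**Uniformly convex spaces.** A Banach space is *$p$-uniformly convex* if, for some $c>0$,
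$$\Big\|\frac{z+w}2\Big\|\le1-c\|z-w\|^p$$
for all $z,w$ in the unit ball. (It is standard that using the unit sphere gives the same notion.)

Take $x,y,u,v$ and $R>0$ as in the definition of $Q$, and put $\theta=c\|u-v\|^p/R^p$. With $z=(u-x)/R$ and $w=(v-x)/R$ we get $\|\frac{u+v}2-x\|\le R(1-\theta)$. The same holds with $y$ in place of $x$. Thus $\theta\le1$ and
$$\|x-y\|^p\le(2R)^p(1-\theta)^p\le(2R)^p-2^pc\|u-v\|^p .$$
This is $Q(p,2c^{1/p})$.

**Non-positively curved spaces.** A space has *roundness 2* if, in every quadrilateral, the sum of the squared diagonals is at most the sum of the squared sides. Such spaces, which include all CAT(0) spaces, satisfy $Q(2,1)$.

**Rounded ball spaces.** Let $\operatorname{Mid}(x,y,\eta)$ be the set of points within $\frac{1+\eta}2d(x,y)$ of both $x$ and $y$. A *rounded ball space of power type $p$* has a constant $c\in(0,1]$ such that
$$\operatorname{diam}\operatorname{Mid}(x,y,c\sigma^p)<\sigma\,d(x,y)\qquad(x\ne y,\ 0<\sigma\le1).$$

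Such a space satisfies $Q(p,(c/2)^{1/p})$. The inequality is trivial if $x=y$ or $u=v$. Otherwise put $\sigma=d(u,v)/(2R)\in(0,1]$. Then $d(u,v)\ge\sigma d(x,y)$, so $u$ or $v$ lies outside $\operatorname{Mid}(x,y,c\sigma^p)$. Hence $2R>(1+c\sigma^p)d(x,y)$, and
$$\Big(\frac{d(x,y)}{2R}\Big)^p\le\frac1{1+c\sigma^p}\le1-\frac c2\sigma^p,$$
as required.

### Finite sets

**Corollary 3.** *Let $2<q<\infty$, $n\ge10$ and $k=\lfloor\log_{10}n\rfloor$. There is a $2^9$-doubling $n$-point subset of $\ell_q^{k+1}$, depending only on $n$ and $q$, with the following properties.*

1. *Every embedding into a space satisfying $Q(p,\kappa)$ has distortion at least $\frac\kappa8k^{1/p-1/q}$.*
2. *For $1\le s\le\infty$, every embedding into $\ell_s^d$ has distortion at least $\frac18k^{1/2-1/q}d^{-|1/2-1/s|}$. For $s=q$ this is $\frac18(k/d)^{1/2-1/q}$.*

*Proof.* Take $a_j=k^{-1/q}$ for $j\le k$ and $a_j=0$ for $j>k$. Then $X\subset\ell_q^{k+1}$ and $|X_k|\le2^k(4^k+1)\le10^k\le n$. Add points of $X$ to $X_k$ until there are exactly $n$. Theorem 2 gives the doubling bound and the first assertion. The second follows because the identity $\ell_s^d\to\ell_2^d$ has distortion $d^{|1/2-1/s|}$. ∎

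This contains Corollaries 2 and 3 of [BSS], with sets that do not depend on the target or on the distortion.

There is also one infinite set for all exponents below $q$. Choose
$$a_j=c\,\big(j\log^2(j+1)\big)^{-1/q}\tag{2}$$
with $c>0$ so small that $\sum a_j^q\le1$. Then $\sum a_j^p=\infty$ for every $p<q$. So $X$ has no bi-Lipschitz embedding into any space that satisfies $Q(p,\kappa)$ for some $p<q$ and $\kappa>0$.

### Abstract thin Laakso structures

Theorems 4 and 5 of [BSS] are stated for abstract *$(\varepsilon,q)$-thin $k$-Laakso structures*. They are not needed above, but the same argument proves them too.

Such a structure is a configuration in a metric space, obtained from a single edge (a pair of distinct points) by $k$ rounds of replacement. In each round, every edge $xy$ is replaced by two four-edge paths $x,x',u,y',y$ and $x,x',v,y',y$. We use only two of the defining conditions. If $\ell=d(x,y)$, then $d(u,v)=\varepsilon\ell$, and each new edge has length between $\ell/4$ and $(1+(2\varepsilon)^q)^{1/q}\ell/4$.

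**Proposition 4.** *Let $1\le p<q<\infty$, $\kappa>0$ and $D\ge1$. There is $\varepsilon>0$ with the following property. If an $(\varepsilon,q)$-thin $k$-Laakso structure embeds with distortion at most $D$ into a space satisfying $Q(p,\kappa)$, then $D\ge\frac\kappa6k^{1/p-1/q}$.*

*Proof.* Let $K$ be the least positive integer with $\frac\kappa6K^{1/p-1/q}>D$, and put $\varepsilon=\frac12K^{-1/q}$. We must show that $k<K$. Suppose that $k\ge K$.

Rescale so that the initial edge has length $1$ and the embedding is non-contracting and $D$-Lipschitz. For $0\le j\le K$, the edges of round $j$ have lengths between $4^{-j}$ and $(1+1/K)^{K/q}4^{-j}\le3\cdot4^{-j}$. Let $S_j$ be $4^j$ times the largest distance between the images of the endpoints of such an edge. Then $S_j\le3D$.

Apply $Q(p,\kappa)$, with $R=2\cdot4^{-j}S_j$, to the images of each quadruple $x,y,u,v$ of round $j$. This gives $S_{j-1}^p+(\kappa\varepsilon)^p\le S_j^p$. Summing over $j\le K$ gives $\kappa\varepsilon K^{1/p}\le3D$, which contradicts the choice of $K$. ∎

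## 4. A complement: $X$ embeds into $L_1$

Like [BSS], and unlike [LN], our proof gives no obstruction for the target $L_1$. For our set there is none. General $L_1$-embedding theorems for Laakso-type spaces are due to Cheeger and Kleiner [CK]. See also Bate and Wald [BW] for Laakso spaces contracted by scale-dependent factors. Here a Riesz product gives an explicit embedding.

**Proposition 5.** *$X$ embeds into $L_1$ with distortion at most $30$.*

*Proof.* Let $\xi_1,\xi_2,\dots$ be independent uniform random signs, and define the random variables
$$P_A(z)=\prod_{j\in A}\big(1+\xi_ja_j\phi_j'(z)\big),\qquad F_A(t)=\int_0^tP_A(z)\,dz .$$
Since $P_A\ge0$ and $\mathbb EP_A=1$, we have $\|F_A(t)-F_A(s)\|_{L_1}=|t-s|$.

For $j\notin A$,
$$F_{A\cup\{j\}}(t)-F_A(t)=\xi_ja_j\int_0^t\phi_j'(z)P_A(z)\,dz .$$
Expand the integrand into products of distinct functions $\phi_i'$. Let $m\ge j$ be the largest index in one such product. On each interval of the grid $4^{1-m}\mathbb Z$, the factor $\phi_m'$ has integral zero and the other factors are constant. So $\phi_j'P_A$ has integral zero on each interval of the grid $4^{1-j}\mathbb Z$, and hence over the base of each tent of $\phi_j$. The displayed difference therefore vanishes at every zero of $\phi_j$. The nearest zero to $t$ is at distance $\phi_j(t)$, so
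$$\|F_{A\cup\{j\}}(t)-F_A(t)\|_{L_1}\le a_j\phi_j(t).$$

Now put $\rho=\|\gamma_A(t)-\gamma_{A'}(s)\|_\infty$. Then $|t-s|\le\rho$, and $a_j\phi_j(t)\le\rho+|t-s|\le2\rho$ for $j\in A\triangle A'$. By (1), $\sum_{j\in A\triangle A'}a_j\phi_j(t)\le4\rho$. Changing $A$ into $A'$ one index at a time, and then $t$ into $s$, gives the upper bounds in
$$\rho\le\|F_A(t)-F_{A'}(s)\|_{L_1}\le5\rho,\qquad\rho\le\|\gamma_A(t)-\gamma_{A'}(s)\|_q\le6\rho .$$
The first lower bound holds because the coordinates of $\gamma_A(t)$ are $\mathbb EF_A(t)$ and $\mathbb E[\xi_jF_A(t)]$, $j\ge1$. The second is trivial. So $\gamma_A(t)\mapsto F_A(t)$ is well defined and has distortion at most $30$. ∎

Recall that $L_r$ is $\max\{2,r\}$-uniformly convex for $1<r<\infty$. With the weights (2) we obtain the following.

**Corollary 6.** *For every $q\in(2,\infty)$ there is a doubling subset of $\ell_q$ that has a bi-Lipschitz embedding into $L_1$, but none into $L_r$ for any $1<r<q$.*

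This is a counterexample to the metric Kadec–Pełczyński problem. The first counterexample, due to Naor and Young [NY], covers $1<r<4\le q$. Using thin Laakso structures to remove that restriction was proposed in [BSS, Remark 2].
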